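\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
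\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Invariant Hilbert schemes]{On $\ov{M}_{0,n}$ and its higher rank analogues as invariant Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\ov{M}_{0,n}$ is, as a scheme over $\ZZ$, the entire $\PGL_2$-fixed locus in the Hilbert scheme of $(\PP^1)^n$ for the Hilbert polynomial of a generic orbit closure. This is one case of a theorem that applies to every $\PGL_s$-orbit closure in $(\PP^{s-1})^n$: the fixed locus in its Hilbert scheme is a toric Hilbert scheme of a Grassmannian. For a generic orbit one obtains the whole moduli space of hyperplane arrangements of Hacking, Keel and Tevelev. It follows that Kapranov's identifications of Hilbert and Chow quotients hold in every rank, over any field and over $\ZZ$.
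\end{abstract}

\maketitle

\section{Introduction}

Kapranov \cite{K} proved over $\mathbb{C}$, and Giansiracusa and Gillam \cite{GG} over every algebraically closed field, that $\ov{M}_{0,n}$ is the closure of the locus of generic $\PGL_2$-orbit closures in the Hilbert scheme of $(\PP^1)^n$, and also in the Chow variety. In this paper we show that no closure needs to be taken: every flat family of invariant subschemes with the right Hilbert polynomial, over any base, comes from a unique family of stable curves. Our main result is the corresponding statement for an arbitrary configuration of points in a projective space of any dimension. The idea is to move between invariant subschemes of $(\PP^{s-1})^n$ and torus-invariant subschemes of a Grassmannian, using a vector bundle in one direction and a ring of invariants in the other. We now state the results and describe the two directions.

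\subsection{Stable rational curves}

\begin{thm}\label{thm:curves}
Let $n\ge4$. The $\ZZ$-scheme $\ov{M}_{0,n}$ represents the functor that sends a noetherian scheme $S$ to the set of $\PGL_2$-invariant closed subschemes of $(\PP^1)^n_S$, flat over $S$, with Hilbert polynomial $\sum_{|A|\le3}\prod_{i\in A}t_i$. The universal subscheme is cut out by the $\binom n4$ cross-ratio forms.
\end{thm}

Over an algebraically closed field the universal subscheme is the family of \cite[Theorem 1.1]{GG}, because the two agree over $M_{0,n}$.

\subsection{Arbitrary orbit closures}

Fix $s\ge2$, let $V=\ZZ^s$, and let $G=\PGL_s$ act diagonally on $X=\PP(V)^n$. Let $\M$ be a loopless matroid of rank $r\le s$ on $[n]=\{1,\dots,n\}$, with base polytope $P(\M)$. Writing $c(A)=\sum_{i\in A}c_i$, put
\begin{align*}
\cI(\M)&=\{c\in\NN^n: c(A)<s\rk_\M(A)\text{ for all }\emptyset\ne A\subseteq[n]\},\\
p_\M(t)&=\sum_{c\in\cI(\M)}\ \prod_{i=1}^n\binom{t_i+c_i-1}{c_i}.
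\end{align*}
The orbit closure of any configuration with matroid $\M$ has Hilbert polynomial $p_\M$ (Lemma \ref{lem:orbit}). For $s=2$ and $\M$ uniform of rank two this is the polynomial of Theorem \ref{thm:curves}. Let $\bH_\M$ be the Hilbert scheme of $X$ over $\ZZ$ with polynomial $p_\M$, and let $\bH_\M^G$ be the subfunctor of $G$-invariant families.

Let $R$ be the Pl\"ucker ring of $\Gr(r,n)$ over $\ZZ$, with the $\ZZ^n$-grading given by $T=\GG_m^n$. Let $\Gamma(\M)\subseteq\NN^n$ be the monoid generated by the indicator vectors of the bases of $\M$. Define $\bT_\M(S)$ to be the set of graded ideals $J\subseteq R\otimes\OO_S$ whose quotient is invertible in each degree $b\in\Gamma(\M)$ and zero in all other degrees. This functor is represented by a projective $\ZZ$-scheme \cite{HS}. For uniform $\M$ it is the moduli space of hyperplane arrangements constructed in \cite{HKT}.

\begin{thm}\label{thm:main}
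For every $s\ge2$ and every loopless matroid $\M$ of rank $r\le s$, the functor $\bH_\M^G$ is represented by $\bT_\M$. The isomorphism $\psi:\bT_\M\to\bH_\M^G$ takes the $T$-orbit closure of the row space of a configuration to its $G$-orbit closure.
\end{thm}

The definition of $\bH_\M^G$ fixes only the Hilbert polynomial. It does not assume that the subschemes are reduced, that they are limits of orbit closures, or that they contain finitely many orbits.

\subsection{From the Grassmannian to configurations}

Let $\Mat$ be the space of $s\times n$ matrices and $Q$ its coordinate ring, graded by the columns. For a closed subscheme $Y\subseteq\Gr(r,n)_S$ consider the vector bundle
\[
E_Y=\{(L,x)\in Y\times\Mat:\text{ the rows of $x$ lie in $L$}\}
\]
over $Y$.

\begin{prop}\label{prop:psi}
Let $S$ be affine, and let $Y\subseteq\Gr(r,n)_S$ be defined by $J\in\bT_\M(S)$. Then $Q\otimes\OO(S)\to\OO(E_Y)$ is surjective. For $t\in\NN^n$ the module $\OO(E_Y)_t$ is locally free of rank $p_\M(t)$ and commutes with base change.
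\end{prop}

The kernel of this surjection defines $\psi(J)$. The proof is a Gr\"obner basis argument on the fibers, and it needs no vanishing theorem on $Y$.

\subsection{From configurations to the Grassmannian}

Write $Z_x=\ov{Gx}$, and $P(x)$ for the base polytope of a configuration $x$. A face $F$ of $P(x)$ that lies in no coordinate hyperplane determines a degenerate configuration $x^F\in Z_x$, up to $G$. If $P\subseteq P(\M)$ is a polytope of the same dimension, a \emph{wall} of $P$ is a facet that meets the relative interior of $P(\M)$.

\begin{prop}\label{prop:structure}
Let $Z$ be a geometric point of $\bH_\M^G$.
\begin{enumerate}
\item $Z$ is reduced, and its components are the orbit closures $Z_{x_j}$ of configurations $x_j$ of rank $r$.
\item The polytopes $P_j=P(x_j)$ lie in $P(\M)$, have the same dimension as $P(\M)$, and have disjoint relative interiors.
\item Each wall $F$ of $P_j$ is a wall of another $P_l$, and $Gx_j^F=Gx_l^F$.
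\end{enumerate}
\end{prop}

The main difficulty is to exclude components swept out by families of smaller orbits. We do this by producing a semi-invariant section of a twist of the dualizing sheaf and computing its weight at a general point. The proposition then shows that a certain ring of invariants is a point of $\bT_\M$, which gives the inverse of $\psi$.

\subsection{Hilbert and Chow quotients}

We treat Chow varieties as varieties of Chow forms, for a fixed Segre--Veronese embedding of $X$ and the Pl\"ucker embedding of $\Gr(r,n)$. They are not seminormalized.

\begin{thm}\label{thm:chow}
The natural maps from $\bT_\M$ to $\Hilb(X)$, to $\Hilb(\Gr(r,n))$, and to the two projective spaces of Chow forms are closed embeddings over $\ZZ$. Consequently, for $2\le r<n$, over any field or over $\ZZ$, the Hilbert and Chow quotients of $(\PP^{r-1})^n$ by $\PGL_r$ and of $\Gr(r,n)$ by $T$ are all isomorphic.
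\end{thm}

For $r\ge3$ the space of \cite{HKT} is in general reducible \cite[\S7]{HKT}. Thus Theorem \ref{thm:main} also shows that in higher rank the fixed locus can be strictly larger than the Hilbert quotient. One can ask whether every invariant \emph{cycle} comes from $\bH_\M^G$. This is true on the line and false in the plane.

\begin{prop}\label{prop:cycles}
Over an algebraically closed field, every $\PGL_2$-invariant effective cycle on $(\PP^1)^n$, $n\ge4$, with the class of a generic orbit closure is the cycle of a point of $\ov{M}_{0,n}$. On $(\PP^2)^6$ there are $\PGL_3$-invariant effective cycles with the class of a generic orbit closure that do not come from $\bH_\M^G$, where $\M$ is uniform of rank three.
\end{prop}

\subsection{Background/motivation}

Over $\mathbb{C}$, Kapranov identified the Chow quotients of $(\PP^{r-1})^n$ and $\Gr(r,n)$, and proved that the latter is also the Hilbert quotient \cite[Theorems 2.2.4, 1.5.2]{K}. Giansiracusa and Gillam removed the restriction on the characteristic for $(\PP^1)^n$. These results concern only the closure of the generic locus. On the Grassmannian side, degenerations along matroid subdivisions were developed by Lafforgue \cite{La} and by Hacking, Keel and Tevelev \cite{HKT}, who also prove that their space embeds in $\Hilb(\Gr(r,n))$. The invariant Hilbert schemes of Alexeev and Brion \cite{AB} are defined in characteristic zero by fixing the multiplicity of every irreducible representation, which we do not do.

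Several of our tools come from earlier work. The class and Hilbert polynomial of an orbit closure were found by Li \cite{Li}; see also \cite{CDG}. Lee, Patel, Spink and Tseng \cite{LPST} described this class through the base polytope and studied degenerations of orbit closures as cycles. Berget and Fink \cite{BF} combined the bundle $E_Y$ with Brion's theorem \cite{Br} to study a single orbit closure in characteristic zero. The use of a unique Borel-fixed point in \S\ref{sec:hilb} follows Brion and Cartwright--Sturmfels \cite{CS}. The comparison with Chow forms in \S\ref{sec:chow} adapts Kapranov's argument with normal vector fields.

\subsection*{Outline}
Section \ref{sec:notation} fixes notation, and \S\ref{sec:orbits} treats $\bH_\M$ and individual orbit closures. Propositions \ref{prop:psi} and \ref{prop:structure} are proved in \S\ref{sec:psi} and \S\ref{sec:structure}, and combined in \S\ref{sec:main} to give Theorem \ref{thm:main}. Stable curves are the subject of \S\ref{sec:curves}, and cycles are the subject of \S\ref{sec:chow}.

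\section{Notation}\label{sec:notation}

All base schemes are noetherian, and $\kk$ is an algebraically closed field. We write $e_i$ for the standard basis of $\ZZ^n$, $e_A=\sum_{i\in A}e_i$, $|c|=c([n])$ and $A^c=[n]\setminus A$. Vectors are compared coordinatewise. The projection $X\to\PP(V)^A$ is denoted $\pi_A$.

\subsection{Matroids}

Let $\kappa_\M(A)$ be the number of connected components of $\M|A$, and put
\[
\rho_\M(A)=s\rk_\M(A)-\kappa_\M(A)\ \ge\ (s-1)\rk_\M(A).
\]
We set $d=\rho_\M([n])$, so that $d=rs-1$ when $\M$ is connected. For $c\in\NN^n$ let
\[
U_c=\{z\in\RR^n:|z|=r,\ sz_i>c_i\text{ for all }i\}.
\]

\begin{lem}\label{lem:polymatroid}
Let $\M,\N,\N'$ be loopless matroids of rank $r\le s$.
\begin{enumerate}
\item $\cI(\M)$ is the set of lattice points of a polymatroid with rank function $\rho_\M$. In particular its maximal elements $a$ have $|a|=d$.
\item $c\in\cI(\M)$ if and only if $P(\M)$ meets $U_c$.
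\item If $\N,\N'$ are connected and $\cI(\N),\cI(\N')$ have no maximal element in common, then $\rk_\N(A)+\rk_{\N'}(A^c)\le r$ for some $\emptyset\ne A\subsetneq[n]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Dilworth truncation \cite[Chapter 48]{Sch}, the inequalities $c(A)\le s\rk_\M(A)-1$ for $A\ne\emptyset$ define a polymatroid. Its rank on $A$ is the minimum of $\sum_u(s\rk A_u-1)$ over partitions of $A$ into nonempty parts. Splitting the parts along the components of $\M|A$ does not increase this sum. For a nontrivial partition of a connected set $A$, the sum is at least $(s-1)(\rk A+1)\ge s\rk A-1$. So the minimum is $\rho_\M(A)$.

(2) If $z\in P(\M)\cap U_c$, then $c(A)<sz(A)\le s\rk A$ for $A\neq\emptyset$. Conversely, if $c\in\cI(\M)$, then $(c+\varepsilon e_{[n]})/s$ lies in the independence polytope for small $\varepsilon>0$. It is therefore dominated by a point of $P(\M)$.

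(3) Edmonds' polymatroid intersection theorem \cite[Chapter 46]{Sch} says that the largest $|c|$ with $c\in\cI(\N)\cap\cI(\N')$ is $\min_A(\rho_\N(A)+\rho_{\N'}(A^c))$. Hence some $A$, necessarily nonempty and proper, satisfies
\[
(s-1)(\rk_\N(A)+\rk_{\N'}(A^c))<rs-1\le(s-1)(r+1).\qedhere
\]
\end{proof}

We use the following standard facts \cite{GGMS,W}. The polytope $P(\N)$ has dimension $n-\kappa_\N([n])$. The monoid $\Gamma(\N)$ consists of all lattice points of the polytopes $mP(\N)$, $m\in\NN$. The $T$-orbit closure of a subspace with matroid $\N$ is the projectively normal toric variety with homogeneous coordinate ring $\kk[\Gamma(\N)]$. Its orbits correspond to the faces of $P(\N)$, each face being the base polytope of the points of its orbit.

\begin{lem}\label{lem:walls}
Let $\{P_j\}$ be a nonempty finite set of polytopes in $P(\M)$, of the same dimension as $P(\M)$ and with disjoint relative interiors. Suppose that each wall of each $P_j$ is a wall of another $P_l$. Then the $P_j$ cover $P(\M)$. For any open convex set $U$, those $P_j$ that meet $U$ are connected to one another through common walls that meet $U$.
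\end{lem}

\begin{proof}
A general segment in the relative interior of $P(\M)$ avoids all faces of codimension two. When it leaves one $P_j$ it crosses a wall and enters the other polytope with that wall. This proves the first claim, and taking the segment inside $U$ proves the second.
\end{proof}

\subsection{Linear sections}\label{sec:linear}

For $0\le c_i\le s-1$ let $\PP^c=\prod_i\PP^{c_i}\subseteq X$ be a product of linear subspaces. Let $\Lambda_c$ be the intersection of $c_i$ general divisors in $|\OO(e_i)|$, for all $i$. The equations of these divisors form a regular sequence on any given closed subscheme. A subvariety $W$ meets $\Lambda_c$ if and only if $c\le a$ for some $[\PP^a]$ occurring in the class $[W]$. By \cite[Theorem A]{CCLMZ}, the class $[\PP^a]$ occurs in $[W]$ if and only if $|a|=\dim W$ and $a(A)\le\dim\pi_A(W)$ for all $A$.

\section{Orbit closures in $(\PP^{s-1})^n$}\label{sec:orbits}

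\subsection{The ambient Hilbert scheme}\label{sec:hilb}

Choose bases $y_{i,0},\dots,y_{i,s-1}$ of the spaces $Q_{e_i}\otimes\kk$, and a monomial order with $y_{i,0}<\dots<y_{i,s-1}$. Take $\PP^c$ to be defined by $y_{i,q}=0$ for $q>c_i$. The \emph{type} of a monomial is the least $c$ such that the monomial is nonzero on $\PP^c$.

For a downward closed set $\cJ\subseteq\{0,\dots,s-1\}^n$ let $\Sigma(\cJ)$ be the reduced union of the $\PP^c$ with $c\in\cJ$. The monomials outside its ideal are those whose type lies in $\cJ$. Write $\Sigma_\M=\Sigma(\cI(\M))$ and let $\mathfrak a_\M$ be its ideal. Counting monomials of each type shows that $\mathfrak a_\M$ has a quotient of dimension $p_\M(t)$ in every degree $t\in\NN^n$.

For $Z\subseteq X$ with ideal sheaf $\cI_Z$, put $I(Z)=\bigoplus_{t\in\NN^n}H^0(X,\cI_Z(t))$. Call a sheaf \emph{acyclic} if all of its cohomology groups vanish, including $H^0$.

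\begin{lem}\label{lem:hilb}
Let $Z\in\bH_\M(\kk)$.
\begin{enumerate}
\item $Z$ is reduced of pure dimension $d$, and $[Z]=\sum_a[\PP^a]$, summed over the maximal elements of $\cI(\M)$.
\item For $t\in\NN^n$, the sheaves $\OO_Z(t)$ and $\cI_Z(t)$ have no higher cohomology. For general bases $y_{i,q}$ the initial ideal of $I(Z)$ is $\mathfrak a_\M$.
\item $\OO_Z(-c)$ is acyclic for $0\ne c\in\cI(\M)$.
\item The reduced image $\pi_A(Z)$ lies in $\bH_{\M|A}(\kk)$.
\end{enumerate}
\end{lem}

\begin{proof}
The dimension and class of $Z$ are read from the leading terms of $p_\M$. The class has no multiplicities, so the reduced union $Z'$ of the $d$-dimensional components has the same class. The generic initial ideal of $I(Z')$ is fixed by a Borel subgroup of $\GL(V)^n$. The components of its zero scheme are therefore of the form $\PP^c$, and by the class this zero scheme contains $\Sigma_\M$. Comparing Hilbert polynomials gives $Z=Z'$ and shows that the zero scheme equals $\Sigma_\M$. This proves (1), and shows that translates of $Z$ under $\GL(V)^n$ degenerate flatly to $\Sigma_\M$. By semicontinuity it suffices to check the vanishing statements on $\Sigma_\M$.

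If $c'$ is maximal in $\cJ$, the kernel of $\OO_{\Sigma(\cJ)}\to\OO_{\Sigma(\cJ\setminus\{c'\})}$ is $\cF_{c'}=\OO_{\PP^{c'}}(-e_{\supp c'})$. So both $\OO_{\Sigma_\M}$ and $\cI_{\Sigma_\M}$ are filtered by such sheaves. For $t\ge0$ the sheaf $\cF_{c'}(t)$ has no higher cohomology, which gives the vanishing in (2). The sheaf $\cF_{c'}(-c)$ is acyclic unless $c'\le c$. Thus $\OO_{\Sigma_\M}(-c)$ has the same cohomology as $\OO_{\PP^c}(-c)$, which gives (3).

It follows that $I(Z)$ has the Hilbert function of $\mathfrak a_\M$. Its generic initial ideal is contained in $\mathfrak a_\M$, so the two are equal. For (4), restrict the Hilbert function to degrees supported on $A$.
\end{proof}

By cohomology and base change, $Z\mapsto I(Z)$ identifies $\bH_\M(S)$ with the set of graded ideals of $Q\otimes\OO_S$ whose quotient is locally free of rank $p_\M(t)$ in every degree $t\in\NN^n$. This identification commutes with base change.

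\subsection{A single orbit closure}

Let $x\in X(\kk)$ have matroid $\N$ of rank $r$. Represent $x$ by a matrix, and let $Y_x\subseteq\Gr(r,n)$ be the $T$-orbit closure of its row space. For a face $F$ of $P(x)$ lying in no coordinate hyperplane, $x^F$ is a configuration whose row space lies in the corresponding orbit of $Y_x$. The following lemma collects known results; compare \cite{Li,BF}.

\begin{lem}\label{lem:orbit}
\begin{enumerate}
\item $Z_x\in\bH_\N(\kk)$, and $\dim Z_x=\rho_\N([n])$.
\item $Q_\kk/I(Z_x)=\OO(E_{Y_x})$.
\item The points of rank $r$ in $Z_x$ form the finitely many orbits $Gx^F$. If $r\ge2$, the remaining points form an irreducible closed subset whose general point has rank function $\min(\rk_\N,r-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
An endomorphism of $V_\kk$ that preserves each line $x_i$ is a scalar on the span of each connected component of $\N$. The stabilizer of $x$ in $\GL(V)$ is the unit group of the algebra of such endomorphisms. It is thus smooth of dimension $\kappa_\N([n])+s(s-r)$. This gives $\dim Z_x=\rho_\N([n])$, and likewise $\dim\pi_A(Z_x)=\rho_\N(A)$. By \S\ref{sec:linear}, the classes occurring in $[Z_x]$ are the $[\PP^a]$ with $a$ maximal in $\cI(\N)$.

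For such an $a$, the finite scheme $Z_x\cap\Lambda_a$ lies in $Gx$. Its preimage under the smooth surjection $\GL(V)\to Gx$ is open in a linear space, so it is one reduced point. Hence all coefficients of $[Z_x]$ are $0$ or $1$. By Brion's theorem \cite[Theorem 1]{Br}, a subvariety of a flag variety with such a class is normal and degenerates flatly to a reduced Cohen--Macaulay union of Schubert varieties. Here that union must be $\Sigma_\N$, which proves (1).

By Lemma \ref{lem:hilb}, $Q_\kk/I(Z_x)=\bigoplus_{t\ge0}H^0(Z_x,\OO(t))$. This is the ring of functions on a vector bundle over $Z_x$, so it is normal. The map $E_{Y_x}\to\Mat$ is proper, its image is the spectrum of this ring, and it is an isomorphism onto the image over the matrices of rank $r$. This proves (2) and the first part of (3). The pairs $(L,x')\in E_{Y_x}$ with $\rk x'<r$ form a bundle over $Y_x$ with irreducible fibers. Its general point gives a general projection of $x$ to rank $r-1$, which proves the rest.
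\end{proof}

\section{Proof of Proposition \ref{prop:psi}}\label{sec:psi}

\subsection{The fibers of the toric family}

The next lemma is proved for uniform matroids in \cite[\S3]{HKT}. We include the argument for general $\M$.

\begin{lem}\label{lem:toric}
Let $Y$ be defined by $J\in\bT_\M(\kk)$. Then $Y$ is reduced, and its $T$-orbits correspond bijectively, through their base polytopes, to the faces of a polyhedral subdivision of $P(\M)$.
\end{lem}

\begin{proof}
Put $\bar R=R_\kk/J$. If $L\in Y$ has matroid $\N_L$, then $\bar R_b$ is nonzero at $L$ exactly when $b\in\Gamma(\N_L)$. In particular $P(\N_L)\subseteq P(\M)$.

Let $0\ne b\in\Gamma(\M)$. The finitely generated algebra $\bigoplus_q\bar R_{qb}$ is infinite dimensional, so it has a homogeneous element of positive degree that is not nilpotent. Thus $qb\in\Gamma(\N_L)$ for some $q>0$ and some $L$, and then $b\in\Gamma(\N_L)$. So the generator of $\bar R_b$ is not nilpotent. Hence $\bar R$ is reduced and the $P(\N_L)$ cover $P(\M)$.

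Suppose the relative interiors of $P(\N_L)$ and $P(\N_{L'})$ meet, and choose $b\in\Gamma(\N_L)\cap\Gamma(\N_{L'})$ over a common relative interior point. Given $b'\in\Gamma(\N_L)$, write $qb=b'+b''$ with $b''\in\Gamma(\N_L)$. Then $\bar R_{b'}\bar R_{b''}=\bar R_{qb}$, so $b'\in\Gamma(\N_{L'})$. By symmetry the two monoids are equal. The ratio of the values of a generator of $\bar R_{b'}$ at Pl\"ucker vectors of $L'$ and $L$ is a character of this monoid. It extends to $\ZZ^n$, so $L'\in TL$. Finally, the set of polytopes $P(\N_L)$ is closed under taking faces, so it is a subdivision.
\end{proof}

\subsection{Functions on a fiber}

Assume first that $S=\Spec\kk$. Let $Y_j=Y_{x_j}$ be the components of $Y$, with polytopes $P_j$ and ideals $I_j=I(Z_{x_j})$. For a wall $F$, let $I_F$ be the ideal of the orbit closure of the corresponding configuration. Choose the bases $y_{i,q}$ general for all of these ideals. By Lemmas \ref{lem:polymatroid}, \ref{lem:hilb} and \ref{lem:orbit}, a monomial of type $c$ is standard for $I_j$ exactly when $P_j$ meets $U_c$. It is standard for $I_F$ exactly when $F$ meets $U_c$.

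We claim that the monomials with type in $\cI(\M)$ form a basis of $\OO(E_Y)$. Each is standard for some $I_j$, because the $P_j$ cover $P(\M)$. None can therefore be the leading term of a relation, so they are linearly independent.

Since $E_Y$ is reduced, a nonzero homogeneous $f\in\OO(E_Y)$ is determined by its restrictions $f_j\in\OO(E_{Y_j})=Q_\kk/I_j$. Write each $f_j$ as a combination of standard monomials for $I_j$. If $F$ is a common wall of $P_j$ and $P_l$, then $f_j-f_l\in I_F$. Let $\mu$ be the largest monomial appearing in any $f_j$, let $c\in\cI(\M)$ be its type, and let $\gamma_j$ be its coefficient in $f_j$.

If a common wall $F$ of $P_j$ and $P_l$ meets $U_c$, then $\mu$ is not the leading monomial of an element of $I_F$, so $\gamma_j=\gamma_l$. By Lemma \ref{lem:walls}, $\gamma_j$ has a constant value $\gamma$ on the polytopes that meet $U_c$. For the other $j$, we have $\gamma_j=0$ and $\mu$ reduces to smaller monomials modulo $I_j$. Thus the standard expressions for $f-\gamma\mu$ involve only monomials smaller than $\mu$. The claim follows by induction.

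\subsection{Families}

For general $S$, the scheme $Y$ is projective and flat over $S$. The part of $\OO(E_Y)$ of total degree $q$ is $H^0(Y,\mathcal E_q)$, where $\mathcal E_q=\Sym^q((\mathcal S^\vee)^{\oplus s})$ and $\mathcal S$ is the tautological subbundle. We have just shown that on each fiber every section of $\mathcal E_q$ comes from $Q$, so it lifts to a section over $Y$. By \cite[III.12.11]{H}, $H^0(Y,\mathcal E_q)$ is locally free and commutes with base change. The same holds for its $T$-weight spaces, whose ranks were found above. Surjectivity follows from Nakayama's lemma. \qed

The kernel of $Q\otimes\OO(S)\to\OO(E_Y)$ is $\GL(V)$-invariant, so we obtain $\psi:\bT_\M\to\bH_\M^G$. By Lemma \ref{lem:orbit} it takes $Y_x$ to $Z_x$.

\section{Proof of Proposition \ref{prop:structure}}\label{sec:structure}

Let $Z\in\bH_\M^G(\kk)$. It is reduced by Lemma \ref{lem:hilb}, and its components are invariant because $G$ is connected.

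Suppose $\M$ has connected components $C_u$. Then $Z\subseteq\prod_u\pi_{C_u}(Z)$, and Lemma \ref{lem:hilb}(4) shows that both sides have the same Hilbert polynomial. So they are equal. Since $r\le s$, a product of orbit closures of configurations of ranks $\rk_\M(C_u)$ is the orbit closure of their direct sum, and its polytope is the product of their polytopes. The proposition for $\M$ thus follows from the proposition for its components. \emph{For the rest of this section $\M$ is connected}, so $d=rs-1$.

\subsection{The components}

\begin{lem}\label{lem:components}
Every component $W$ of $Z$ is the orbit closure of a configuration whose matroid is connected of rank $r$.
\end{lem}

\begin{proof}
We use induction on $n$. It suffices to show that $W$ is an orbit closure. Indeed, if its matroid has rank $m$ and $\kappa$ components, then $sm-\kappa=rs-1$ and $1\le\kappa\le s$, which force $\kappa=1$ and $m=r$.

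Fix $a$ such that $[\PP^a]$ occurs in $[W]$. Call a nonempty set $A$ \emph{tight} if $a(A)=s\rk_\M(A)-1$. If two tight sets $A,A'$ meet, submodularity shows that $A\cap A'$ and $A\cup A'$ are tight and that
\begin{equation}\label{eq:modular}
\rk_\M(A)+\rk_\M(A')=\rk_\M(A\cap A')+\rk_\M(A\cup A').
\end{equation}
Let $A$ be tight. Then $\M|A$ is connected, since $a(A)\le\rho_\M(A)$. Also $\dim\pi_A(W)\ge a(A)=\dim\pi_A(Z)$, so $\pi_A(W)$ is a component of $\pi_A(Z)$. If $A$ is proper, induction shows that $\pi_A(W)$ is the orbit closure of a connected configuration of rank $\rk_\M(A)$. For pairwise disjoint tight sets $A_u$, comparing dimensions gives
\begin{equation}\label{eq:product}
\pi_{\bigcup A_u}(W)=\prod_u\pi_{A_u}(W).
\end{equation}

\emph{Case 1: two proper tight sets $A,A'$ meet and cover $[n]$.} Fix a general point of $W$ and represent it by vectors $v_i$. Let $V_A,V_{A'},V_{A\cap A'}$ be the spans of the vectors with the indicated indices. Any other general $x\in W$ is given by $gv_i$ on $A$ and by $g'v_i$ on $A'$, for some $g,g'\in\GL(V)$. The configuration on $A\cap A'$ is connected, so after rescaling $g'$ we may assume that $g=g'$ on $V_{A\cap A'}$.

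Hence $x$ is the image, under a linear map to $V_\kk$, of a fixed configuration in the pushout of $V_A$ and $V_{A'}$ over $V_{A\cap A'}$. This pushout has dimension $r$ by \eqref{eq:modular}. The injective maps from it to $V_\kk$ are dense among all linear maps and form one $\GL(V)$-orbit. So $W$ lies in an orbit closure of dimension at most $rs-1$, and equals it.

If Case 1 does not hold, the maximal proper tight sets $A_1,\dots,A_q$ are pairwise disjoint. Let $r_u=\rk_\M(A_u)$.

\emph{Case 2: the $A_u$ cover $[n]$.} Then $q\ge2$ and $rs-1=\sum_u(sr_u-1)$. So $q\equiv1\pmod s$, and
\[
s^2-1\ge rs-1\ge q(s-1)\ge s^2-1.
\]
Hence $q=s+1$ and all $r_u=1$. By \eqref{eq:product}, $W\cong\PP(V)^{s+1}$, which has a dense orbit.

\emph{Case 3: some index $i$ lies in no $A_u$.} Put $b=a+e_i$. Every $c\in\NN^n$ with $c\le b$ and $c\ne b$ lies in $\cI(\M)$. The scheme $Z\cap\Lambda_a$ is a single reduced point $z\in W$, at which $Z$ is smooth. Its Koszul complex, twisted by $\OO(-e_i)$, is a resolution of the skyscraper sheaf $\kk(z)$. The last term is $\OO_Z(-b)$, and the other terms are acyclic by Lemma \ref{lem:hilb}(3). We obtain an isomorphism
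\[
\kk(z)\longrightarrow H^d(Z,\OO_Z(-b)),
\]
which factors through the local cohomology group $H^d_{\{z\}}(\OO_Z(-b))$.

Let $\omega_Z$ be the dualizing sheaf. The dual space $H^0(Z,\omega_Z(b))$ is spanned by one section $\sigma$. This section does not vanish identically near $z$, since otherwise it would annihilate the local cohomology group. So $\sigma$ is nonzero at a general point $x\in W$. The group $\GL(V)$ acts on the line $\kk\sigma$ by a character. Scalars act with weight $-|b|=-rs$, so the character is $\det^{-r}$. The stabilizer of $x$ must act by this same character on the fiber of $\omega_Z(b)$ at $x$.

We now compute that fiber. Let $C_1,\dots,C_\kappa$ be the connected components of the matroid of $x$. Let $V_u$ be the span of $C_u$, put $m_u=\dim V_u$ and $m=\sum_{u\ge1}m_u$, and choose a decomposition
\[
V_\kk=V_0\oplus V_1\oplus\dots\oplus V_\kappa.
\]
The torus that scales each nonzero summand $V_u$ by an independent character $\chi_u$ fixes $x$. Its nontrivial weight spaces in $T_xX$ sum to $\bigoplus_{u\ge1}\bigoplus_{l\in C_u}\Hom(x_l,V_\kk/V_u)$. The reduced variety $W$ lies in the determinantal locus where each $C_u$ has rank at most $m_u$. So the component of a tangent vector to $W$ in the $u$-th summand comes from one linear map $V_u\to V_\kk/V_u$. Conversely, all such vectors are tangent to the orbit. Thus the nontrivial weight spaces of $T_xW$ sum to $\bigoplus_{u\ge1}\Hom(V_u,V_\kk/V_u)$.

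In additive notation, $\omega_Z$ therefore has weight $-m\det+s\sum_{u\ge1}m_u\chi_u$ at $x$, while $\OO(b)$ has weight $-\sum_{u\ge1}b(C_u)\chi_u$. Their sum is $-r\det$, so
\begin{equation}\label{eq:weight}
\sum_{u\ge1}\bigl(sm_u-b(C_u)\bigr)\chi_u=(m-r)\det.
\end{equation}
If $m<s$, the coefficient of $\chi_0$ gives $m=r$. If $m=s$, then $rs-1\ge\dim Gx\ge s^2-s$, so again $r=s=m$. Equation \eqref{eq:weight} now says that $b(C_u)=sm_u$ for all $u\ge1$.

Say $i\in C_1$. Then $a(C_1)\equiv-1\pmod s$, and $a(C_u)\equiv0\pmod s$ for $u\ge2$. The same reasoning applies to every index outside $A_1\cup\dots\cup A_q$, so all such indices lie in $C_1$. Each of $A_1,\dots,A_q$ is connected in the matroid of $x$. So if $\kappa\ge2$, then $C_2$ is a union of some of them. Each contributes $-1$ to $a(C_2)$ modulo $s$, so there are at least $s$ of them. By \eqref{eq:product}, $C_2$ then contains $s$ independent points, contradicting $m_2<s$. Hence $\kappa=1$ and $\dim Gx=rs-1$, so $W=Z_x$.
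\end{proof}

\subsection{The polytopes}

Write $Z_j=Z_{x_j}$ for the components, and $\N_j$ for their matroids. Since $[Z]=\sum_j[Z_j]$, each maximal element of $\cI(\M)$ lies in exactly one $\cI(\N_j)$, and $\cI(\M)=\bigcup_j\cI(\N_j)$.

If $B$ is a basis of $\N_j$, then $(s-1)e_B\in\cI(\N_j)\subseteq\cI(\M)$. So $s\rk_\M(B)>(s-1)r\ge s(r-1)$, and $B$ is a basis of $\M$. Hence $P_j\subseteq P(\M)$, and both have dimension $n-1$. For $j\ne l$, Lemma \ref{lem:polymatroid}(3) provides a nonempty proper set $A$ with
\begin{equation}\label{eq:separate}
\rk_{\N_j}(A)+\rk_{\N_l}(A^c)\le r.
\end{equation}
The hyperplane $z(A)=\rk_{\N_j}(A)$ then separates the interiors of $P_j$ and $P_l$. This proves parts (1) and (2) of the proposition.

\subsection{Gluing along walls}

\begin{lem}\label{lem:divisors}
For $j\ne l$, each $(d-1)$-dimensional component $D$ of $Z_j\cap Z_l$ is an orbit closure $Z_y$, where $P(y)$ is a common facet of $P_j$ and $P_l$.
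\end{lem}

\begin{proof}
If a general point $y\in D$ has rank $r$, then $D=Z_y$ and $P(y)$ is a common face, by Lemma \ref{lem:orbit}(3). Since $\dim Z_y=rs-2$, the matroid of $y$ has two components, so this face is a facet.

Otherwise $r\ge2$, and by irreducibility $D$ is the whole locus of rank less than $r$ in both $Z_j$ and $Z_l$. Therefore $\min(\rk_{\N_j},r-1)=\min(\rk_{\N_l},r-1)$. Take $A$ as in \eqref{eq:separate}. Since $\N_l$ is connected,
\[
\rk_{\N_l}(A)>r-\rk_{\N_l}(A^c)\ge\rk_{\N_j}(A),
\]
which forces $\rk_{\N_j}(A)=r-1$. Symmetrically $\rk_{\N_l}(A^c)=r-1$, so \eqref{eq:separate} gives $r=2$. But then $D$ is the small diagonal, whose dimension $s-1$ is less than $d-1=2s-2$.
\end{proof}

We can now prove part (3). Let $F$ be a wall of $P_j$. Then $F=P(\N)$ for a loopless matroid $\N$ with two components $A$ and $A^c$, of ranks $m$ and $r-m$. Name them so that $z(A)\le m$ on $P_j$. Let $c$ be maximal in $\cI(\N)$, so that
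\[
c(A)=sm-1,\qquad c(A^c)=s(r-m)-1,\qquad |c|=d-1.
\]
Note that $c\in\cI(\N_j)\subseteq\cI(\M)$. Let $H$ be the hyperplane $z(A)=m$.

If $z\in U_c\cap H$, then $w=sz-c$ is positive and $w(A)=w(A^c)=1$. For a nonempty set $A'$ contained in $A$ or in $A^c$, this gives $sz(A')\le c(A')+1\le s\rk_\N(A')$. So $U_c\cap H\subseteq F$. The interior of no $P_l$ meets $F$. Thus, for each $P_l$ that meets $U_c$, the set $P_l\cap U_c$ lies in exactly one of the closed half-spaces $z(A)\le m$ and $z(A)\ge m$. Call $l$ \emph{near} or \emph{far} accordingly. The index $j$ is near.

We claim that a far index exists. It suffices to find $i\in A$ with $c+e_i\in\cI(\M)$, since then some $P_l$ meets $U_{c+e_i}\subseteq U_c\cap\{z(A)>m\}$. If there is no such $i$, then each $i\in A$ lies in a set $A'$ with $c(A')=s\rk_\M(A')-1$. Since $c(A')\le\rho_\N(A')$ and $\rk_\N\le\rk_\M$, each such $A'$ is connected in $\N$, hence contained in $A$. So $c|_A$ is maximal in $\cI(\M|A)$. But $\rk_\M(A)\ge m+1$ because $F$ is a wall, and we get the contradiction
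\[
c(A)=\rho_\M(A)\ge(s-1)(m+1)\ge sm.
\]

The Koszul complex and Lemma \ref{lem:hilb}(3) give $H^0(\OO_{Z\cap\Lambda_c})=H^0(\OO_Z)=\kk$, so $Z\cap\Lambda_c$ is connected. It meets exactly those $Z_l$ for which $P_l$ meets $U_c$. Hence $\Lambda_c$ meets $Z_{j'}\cap Z_l$ for some near $j'$ and some far $l$. Being general, $\Lambda_c$ meets only components of dimension $d-1$ of this intersection. By Lemma \ref{lem:divisors}, there is an orbit closure $Z_y\subseteq Z_{j'}\cap Z_l$ such that $F'=P(y)$ is a common facet of $P_{j'}$ and $P_l$ and meets $U_c$.

Now $F'\cap U_c\subseteq H\cap U_c\subseteq F$. The polytopes $P_{j'}$ and $P_j$ thus have overlapping facets in $H$ and lie on the same side of $H$, so their interiors meet. Hence $j'=j$, $F'=F$, and $Gx_j^F=Gy=Gx_l^F$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\iota:R\to Q$ send each Pl\"ucker coordinate to the corresponding minor of the first $r$ rows. Its image is invariant under the smooth group scheme
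\[
K=\left\{\begin{pmatrix}g&0\\ *&*\end{pmatrix}\in\GL_s: g\in\SL_r\right\}.
\]
For $Z\in\bH_\M^G(S)$ put $\cA=(Q\otimes\OO_S)/I(Z)$ and $\phi(Z)=\iota^{-1}(I(Z))$. We show that $\phi$ is inverse to $\psi$.

\subsection{Invariants of a fiber}

\begin{lem}\label{lem:invariants}
Let $S=\Spec\kk$. If $b\in\Gamma(\M)$, then $\cA_b^K$ is one-dimensional, spanned by the image of a Pl\"ucker monomial. Otherwise $\cA_b^K=0$.
\end{lem}

\begin{proof}
The $K$-invariant functions on $s\times r$ matrices are the polynomials in the top $r\times r$ minor, since its nonzero level sets are orbits. So for $x$ of rank $r$ with matroid $\N$, Lemma \ref{lem:orbit}(2) gives
\[
(Q_\kk/I(Z_x))^K=\bigoplus_{m\ge0}H^0(Y_x,\OO(m))=\kk[\Gamma(\N)],
\]
and this ring is spanned by Pl\"ucker monomials. By Proposition \ref{prop:structure}, $\cA$ embeds in $\prod_jQ_\kk/I(Z_{x_j})$. This proves the vanishing for $b\notin\Gamma(\M)$. The case $b=0$ is clear.

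Let $b=mz\in\Gamma(\M)$ with $m>0$ and $z\in P(\M)$. By Lemma \ref{lem:walls}, $z$ lies in some $P_j$, so some Pl\"ucker monomial of degree $b$ is nonzero on $Z_{x_j}$. It remains to show that an element $f\in\cA_b^K$ vanishing on $Z_{x_j}$ is zero.

Certainly $f$ vanishes on each $Z_{x_l}$ with $z\notin P_l$. Suppose $F$ is a common wall of $P_j$ and $P_l$ that contains $z$. By Proposition \ref{prop:structure}(3), $f$ vanishes on the orbit closure of $x_l^F$. The line $(Q_\kk/I(Z_{x_l}))_b^K$ is spanned by a Pl\"ucker monomial in the vertices of $F$, which is nonzero on that orbit closure. So $f$ vanishes on $Z_{x_l}$. Lemma \ref{lem:walls}, applied to a small ball around $z$, shows that such steps reach every $P_l$ containing $z$. Thus $f=0$.
\end{proof}

\subsection{Invariants of a family}

We may assume that $S$ is local. We use the following standard fact: a map from a finite free module to a flat module over a local ring is injective if it is injective modulo the maximal ideal.

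The module $\cA_b^K$ is the kernel of the map $\partial:\cA_b\to\cA_b\otimes_\ZZ\ZZ[K]$ given by the coaction minus the trivial coaction. If $b\notin\Gamma(\M)$, then $\partial$ is injective on the closed fiber by Lemma \ref{lem:invariants}, so $\cA_b^K=0$. If $b\in\Gamma(\M)$, choose a Pl\"ucker monomial $f$ of degree $b$ that is nonzero on the closed fiber, and write $\cA_b=\OO(S)f\oplus\cA'$. Then $\partial|_{\cA'}$ is injective on the closed fiber, so $\cA_b^K=\OO(S)f$.

In both cases the image of $R_b\otimes\OO(S)$ in $\cA_b$ is a direct summand of the required rank. Therefore $\phi(Z)\in\bT_\M(S)$, and $\phi$ commutes with base change.

The same argument shows that the $(r+1)\times(r+1)$ minors vanish in $\cA$. Indeed, if $r<s$, define $K'$ like $K$ with $r+1$ in place of $r$. Every matrix of rank at most $r$ has $0$ in the closure of its $K'$-orbit. So for $b\ne0$ we have $\cA_b^{K'}=0$ on the closed fiber, and hence over $S$. The minors of the first $r+1$ rows are $K'$-invariant, and the other minors are their translates under $\GL(V)$.

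\subsection{The two compositions}

Let $J\in\bT_\M(S)$ define $Y$. Then $\iota(J)$ vanishes on $E_Y$, so $J\subseteq\phi(\psi(J))$. The two ideals have locally free quotients of the same ranks, so they are equal.

Conversely, let $Z\in\bH_\M^G(S)$ and let $Y$ be defined by $\phi(Z)$. Let $\Omega\subseteq\Spec\cA$ be the open subscheme on which the first $r$ rows are independent. Their span gives a morphism $\Omega\to Y$. The other rows lie in this span, because the larger minors vanish. Thus $\Omega\to\Mat_S$ factors through $E_Y$, and the ideal $I'$ of $\psi(\phi(Z))$ vanishes on $\Omega$.

The geometric closed fiber of $\Spec\cA$ is reduced, and $\Omega$ meets each of its components by Proposition \ref{prop:structure}(1). So the map $\cA_t\to\prod_\delta\cA[1/\delta]$, where $\delta$ runs over the maximal minors of the first $r$ rows, is injective on the closed fiber. Its target is flat, so it is injective. Hence $I'\subseteq I(Z)$, and equality follows again by comparing ranks. \qed

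\section{Proof of Theorem \ref{thm:curves}}\label{sec:curves}

Take $s=r=2$ and $\M$ uniform. We use the description of $\ov{M}_{0,n}$ by Gerritzen, Herrlich and van der Put \cite{GHP}. Consider a product of projective lines over $\ZZ$ with coordinates $\lambda_{ijkl}=(\alpha_{ijkl}:\beta_{ijkl})$, indexed by ordered quadruples of distinct elements of $[n]$. They prove that $\ov{M}_{0,n}$ is the closed subscheme defined by two sets of equations: the usual transformation rules of the cross-ratio under permutations of its indices, and the relations $\lambda_{ijkl}\lambda_{ijlm}=\lambda_{ijkm}$ in the homogeneous form
\begin{equation}\label{eq:cocycle}
\alpha_{ijkl}\alpha_{ijlm}\beta_{ijkm}=\beta_{ijkl}\beta_{ijlm}\alpha_{ijkm}.
\end{equation}

\subsection{Cross-ratio forms}

Let $Z\in\bH_\M^G(S)$ and $J=\phi(Z)$. Write $[ij]$ for the Pl\"ucker coordinates. For $A=\{i,j,k,l\}$, the module $R_{e_A}$ has basis $[ik][jl]$, $[il][jk]$. The images of these elements generate the invertible module $(R_S/J)_{e_A}$, and so define $\lambda_{ijkl}\in\PP^1(S)$. The transformation rules follow from the Pl\"ucker relation. The \emph{cross-ratio form}
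\[
f_{ijkl}=\beta_{ijkl}[ik][jl]-\alpha_{ijkl}[il][jk]
\]
lies in $I(Z)$ and is nonzero on every fiber of $X_S\to S$.

The module $I(Z)_{e_A}$ has rank $16-p_\M(e_A)=1$, so this form generates it. The ideal $\mathfrak a_\M$ is generated in the degrees $e_A$ with $|A|=4$. By Lemma \ref{lem:hilb}(2) and Nakayama's lemma, the cross-ratio forms generate $I(Z)$. Thus $\lambda:\bH_\M^G\to\prod\PP^1$ is a monomorphism. Its source is projective by Theorem \ref{thm:main}, so it is a closed embedding.

\subsection{The five-point relations}

Let $W$ be the fiber of $Z$ over $x_i=(1:0)$, $x_j=(0:1)$, $x_k=(1:1)$. By invariance, $G\times W$ is the open subscheme of $Z$ on which these three points are distinct. So $W$ is flat over $S$. It surjects onto $S$, because $[\PP^{e_i+e_j+e_k}]$ occurs in the class of each fiber of $Z$.

On $W$, the equation $f_{ijkl}=0$ says that $x_l=(\alpha_{ijkl}:\beta_{ijkl})$. Hence $W\to S$ is a flat surjective closed embedding, that is, an isomorphism. The equation $f_{ijlm}=0$ on $W$ is then exactly \eqref{eq:cocycle}.

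So $\lambda$ embeds $\bH_\M^G$ as a closed subscheme of $\ov{M}_{0,n}$. Its image contains the generic point, which is the image of the orbit closure of a generic configuration. Since $\ov{M}_{0,n}$ is integral, $\lambda$ is an isomorphism onto it. \qed

\section{Proofs of Theorem \ref{thm:chow} and Proposition \ref{prop:cycles}}\label{sec:chow}

\subsection{Chow forms}

Let $\mathcal Z\subseteq\PP^N_S$ be a flat family with fibers of dimension $e<N$, and let $\mathbf G$ be the Grassmannian of linear subspaces of codimension $e+1$. Applying the Div construction of \cite{KM} to the incidence scheme $\{(z,\Lambda):z\in\mathcal Z\cap\Lambda\}$ gives a relative divisor on $\mathbf G_S$, compatibly with base change. This is the Chow form. Over an open set where the incidence scheme embeds in $\mathbf G_S$ as a relative Cartier divisor, it equals the Chow form.

\begin{lem}\label{lem:chow}
Let $\bH$ be a closed subscheme of a Hilbert scheme of $\PP^N_\ZZ$ with fixed Hilbert polynomial. If all of its geometric points are reduced and equidimensional, then the Chow form map on $\bH$ is a closed embedding.
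\end{lem}

\begin{proof}
The case $e=N$ is trivial. The map is proper and injective on geometric points, so it suffices to show that it is injective on tangent vectors in each geometric fiber. Let $\mathcal Z$ be a deformation of $Z$ over $\kk[\varepsilon]$ with constant Chow form, and let $z$ be a smooth point of $Z$.

A general $\Lambda\in\mathbf G$ through $z$ meets $Z$ in the reduced point $z$ only, as one sees by projecting from $z$. Over a neighborhood of $\Lambda$, the incidence schemes of $\mathcal Z$ and of the constant family therefore embed as smooth divisors. Both equal the Chow form there.

Take a point $z+\varepsilon v$ of $\mathcal Z$, and a deformation $\widetilde\Lambda$ of $\Lambda$ containing it. Then $\widetilde\Lambda$ also contains a point $z+\varepsilon v'$ with $v'\in T_zZ$. So $v\in T_zZ+T_z\Lambda$. This holds for general $\Lambda$, and these hyperplanes intersect in $T_zZ$, so $v\in T_zZ$. The homomorphism $\cI_Z\to\OO_Z$ defining $\mathcal Z$ thus vanishes on the smooth locus. It is zero because $Z$ is reduced.
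\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chow}]
By Theorem \ref{thm:main}, $\bT_\M\to\Hilb(X)$ is a monomorphism. So is $\bT_\M\to\Hilb(\Gr(r,n))$, because $\psi(J)$ depends only on the subscheme $Y$ defined by $J$. Both maps are proper, hence closed embeddings. Lemma \ref{lem:chow} applies to them by Lemmas \ref{lem:hilb} and \ref{lem:toric}.

Now let $s=r$ and let $\M$ be uniform. The family of generic $T$-orbit closures maps the space of configurations in linear general position to $\bT_\M$, and $\psi$ carries it to the family of generic $G$-orbit closures. Each of the four quotients is the closure of the image of this space under one of the four embeddings. So each is isomorphic to the closure of its image in $\bT_\M$. The same argument applies after base change to any field.
\end{proof}

\subsection{Invariant cycles}

\begin{proof}[Proof of Proposition \ref{prop:cycles}]
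There are only finitely many orbits of dimension less than three in $(\PP^1)^n$. So an invariant effective three-cycle is a sum of orbit closures $Z_{x_j}$, where each $x_j$ has at least three distinct points. Let $\Pi_j$ be the partition of $[n]$ recording the coincidences in $x_j$. The condition on the class says that each triple in $[n]$ meets three different parts of exactly one $\Pi_j$.

By Lemma \ref{lem:polymatroid}(3), for $j\ne l$ there are a part of $\Pi_j$ and a part of $\Pi_l$ that together cover $[n]$. Consider the splittings $A\sqcup A^c$ for which $A$ is a singleton or a part of some $\Pi_l$. It follows that they are pairwise compatible, so they are the edges of a stable tree with leaves $[n]$. It also follows that, for each $j$, every one of them has a side contained in a part of $\Pi_j$. Since every part of $\Pi_j$ is cut off by an edge, $\Pi_j$ is the partition into branches at a vertex of this tree.

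Each inner vertex is the median of some triple, so it arises from exactly one $j$. Placing $x_j$ on the component indexed by that vertex gives a stable curve. By the description of the fibers in \cite[Theorem 1.1]{GG}, its cycle is $\sum_j[Z_{x_j}]$.

In $(\PP^2)^6$, let $x$ be general subject to its first two points being equal, and let $x'$ be general subject to its last four points being collinear. By Lemma \ref{lem:orbit}, $[Z_x]$ and $[Z_{x'}]$ are the sums of the classes $[\PP^a]$, $|a|=8$, with $a_1+a_2\le2$ and with $a_1+a_2\ge3$ respectively. Their sum is the class of a generic orbit closure.

The two polytopes share the wall $z_1+z_2=1$. The orbit that $x$ assigns to this wall records the cross-ratio of its last four points as seen from the double point. The orbit that $x'$ assigns to it records the cross-ratio of the four collinear points. These cross-ratios differ, so by Proposition \ref{prop:structure}(3) the cycle does not come from $\bH_\M^G$.
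\end{proof}

\end{document}
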